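\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\psum}{\sideset{}{'}\sum}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Seneta-Heyde norming for branching random walks\\ with oscillating spine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the critical additive martingale $W_n$ of a branching random walk whose spine $(S_n)$ is an arbitrary oscillating random walk. We first give a necessary and sufficient condition for the analogue of the derivative martingale to have a non-degenerate limit $Z_\infty$. If $\liminf\P(S_n\ge0)>0$, this condition is an integral test, and $W_n/\P(\min_{k\le n}S_k\ge0)$ converges in probability to $Z_\infty$. No domain of attraction is needed. For a stable spine, the $L\log L$ condition that Boutaud and Maillard conjectured to be optimal is optimal exactly when the stable process has no negative jumps. We then show that a Seneta-Heyde norming exists for every oscillating spine if $Z_\infty$ is non-degenerate. It also exists when $Z_\infty=0$, with no $L\log L$ condition at all, provided the steps of the spine have an exponential right tail. For every other oscillating spine, we construct a branching random walk that admits no norming.
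\end{abstract}

\section{Introduction}
\subsection*{Definitions and results}

A branching random walk (BRW) starts from one particle at the origin. In each generation, every particle is replaced by finitely or infinitely many children, whose displacements from their parent form an independent copy of a fixed point process on $\R$. We index particles by the Ulam-Harris tree. We write $|u|$ for the generation of $u$, $X_u$ for its position, and $v\le u$ if $v$ is $u$ or an ancestor of $u$. Absent particles are placed at $+\infty$ and are left out of sums and products. Under $\P_x$ the initial particle is at $x$, and $\P=\P_0$. The \emph{additive martingale} is
\[
W_n=\sum_{|u|=n}e^{-X_u},\qquad\text{normalized so that }\E[W_1]=1 .
\]
The \emph{spine} is the random walk $(S_n)$, with $S_0=x$ under $\P_x$, whose step law is
\[
\nu(A)=\E\Big[\sum_{|u|=1}e^{-X_u}\ind_{X_u\in A}\Big].
\]
We say that the BRW \emph{admits a Seneta-Heyde norming} if there are constants $c_n>0$ such that $W_n/c_n$ converges in probability to a finite limit which is almost surely positive on survival.

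When the spine has positive drift, Biggins and Kyprianou \cite{BK97} showed, under mild regularity assumptions, that a norming exists even if the $L\log L$ condition fails. In \cite{BK05} they raised the question for a centered spine. Hu and Shi \cite{HS09} found a norming under moment conditions. For a spine of finite variance $\sigma^2$, A\"id\'ekon and Shi \cite{AS14} proved under a condition of $L\log^2L$ type that $\sqrt n\,W_n$ converges in probability, but not almost surely, to $\sqrt{2/(\pi\sigma^2)}$ times the limit of the derivative martingale; see also \cite{BM19}. Their condition is sufficient \cite{Aid13} and necessary \cite{Che15} for this limit to be non-degenerate.

He, Liu and Zhang \cite{HLZ18} treated spines attracted to a stable process without negative jumps. The most general result that we know of is due to Boutaud and Maillard \cite{BM20}. They suppose that $S_n/a_n$ converges to a strictly stable law of index $\alpha\in(0,2)\setminus\{1\}$ and positivity parameter $\rho=1-\bar\rho\in(0,1)$, and put $\tilde Z_n=\sum_{|u|=n}(X_u^+)^{\alpha\bar\rho}e^{-X_u}$. Their theorem states that $a_n^{\alpha\bar\rho}W_n$ converges to a non-degenerate multiple of $\lim\tilde Z_n$ if
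\begin{equation}\label{eq:LlogL}
\E\big[W_1(\log_+W_1)^\alpha+\tilde Z_1(\log_+\tilde Z_1)^{\alpha\rho}\big]<\infty .
\end{equation}
They conjecture that $\lim\tilde Z_n=0$ whenever \eqref{eq:LlogL} fails.

All these results on oscillating spines require a scaling limit for the spine and a moment condition on the offspring. In this article we determine how far both can be removed.

\paragraph{Assumptions.}
Our only standing assumptions are
\[
\E[W_1]=1,\qquad \limsup_{n\to\infty} S_n=+\infty\quad\text{and}\quad\liminf_{n\to\infty} S_n=-\infty\quad\text{a.s.}
\]
They imply that the BRW is supercritical. Some statements also use the condition
\begin{equation}\tag{P}\label{eq:P}
\liminf_{n\to\infty}\P(S_n\ge0)>0 .
\end{equation}

Let $\tau=\inf\{n\ge0:S_n<0\}$, $q_n(x)=\P_x(\tau>n)$ and $q_n=q_n(0)$. Let $R$ be the renewal function of the strict descending ladder heights, with $R(0)=1$ and $R=0$ on $(-\infty,0)$. Put
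\[
\hat\mu(dx)=\sum_{n\ge0}\P(S_n\in dx,\ \tau>n),\qquad \hat R(x)=\hat\mu([0,x]).
\]
By duality, $\hat\mu$ is the renewal measure of the weak ascending ladder heights. The law $\P_x^+$ of the walk conditioned to stay non-negative has density $R(S_n)\ind_{\tau>n}/R(x)$ with respect to $\P_x$ up to time $n$. Finally, set $h(x)=R(x)e^{-x}$, $\chi(t)=t(t\wedge1)$ and
\[
Z_n=\sum_{|u|=n}h(X_u),\qquad g(x)=\frac{\E_x[\chi(Z_1)]}{h(x)},\qquad I=\int_{[0,\infty)}e^x\,\E_x[\chi(Z_1)]\,\hat\mu(dx).
\]
Note that $I=\E^+[\sum_{n\ge0}g(S_n)]$.

\begin{theorem}\label{th:Z}
The sequence $Z_n$ converges almost surely to a finite limit $Z_\infty$. Either $Z_\infty=0$ almost surely, or $Z_\infty$ is \emph{non-degenerate}, that is, almost surely positive on survival. It is non-degenerate if and only if
\begin{equation}\label{eq:path}
\sum_{n\ge0}g(S_n)<\infty\qquad\P^+\text{-a.s.}
\end{equation}
Under \eqref{eq:P}, it is non-degenerate if and only if $I<\infty$.
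\end{theorem}

The sufficiency of \eqref{eq:path} is due to Biggins and Kyprianou \cite{BK04}. Our contribution is the necessity of \eqref{eq:path} and of $I<\infty$. The next two theorems are our main results. The first gives an explicit norming.

\begin{theorem}\label{th:explicit}
Under \eqref{eq:P},
\[
\frac{W_n}{\P(\min_{k\le n}S_k\ge0)}\underset{n\to\infty}{\longrightarrow}Z_\infty\quad\text{in probability.}
\]
\end{theorem}

The second does not need \eqref{eq:P}, and it reaches the case $Z_\infty=0$.

\begin{theorem}\label{th:general}
The BRW admits a Seneta-Heyde norming under either of the following conditions:
\begin{enumerate}
\item[(i)] $\sum_nW_n=\infty$ with positive probability;
\item[(ii)] $\E\big[\sum_{|u|=1}e^{-\theta X_u}\big]<\infty$ for some $\theta<1$.
\end{enumerate}
If $Z_\infty$ is non-degenerate, then (i) holds and the limit is a constant multiple of $Z_\infty$.
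\end{theorem}

Neither theorem remains true without its hypothesis.

\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item[(a)] Let $\nu$ be the step law of an oscillating walk, with $\int e^{\eps x}\nu(dx)=\infty$ for all $\eps>0$. There is a BRW whose spine has step law $\nu$ and which admits no Seneta-Heyde norming.
\item[(b)] There is a BRW with centered spine and non-degenerate $Z_\infty$ such that $W_n/q_n\to0$ in probability along a subsequence.
\end{enumerate}
\end{theorem}

The expectation in (ii) equals $\int e^{(1-\theta)x}\nu(dx)$. Hence, for an oscillating step law $\nu$, \emph{all BRWs with this spine admit a Seneta-Heyde norming if and only if the right tail of $\nu$ decays exponentially}.

\paragraph{Comments on the stable case.}
Suppose that $S_n/a_n$ converges to a strictly stable law with $\alpha\in(0,2]$ and $\rho\in(0,1)$. Then \eqref{eq:P} holds, and $q_n\sim\kappa/R(a_n)$ for a constant $\kappa$ determined by the limit law; see \cite{CC08} and \cite[Section 3]{BM20}. Theorem~\ref{th:explicit} then reads $R(a_n)W_n\to\kappa Z_\infty$. The proofs in \cite{BM20} use the asymptotics
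\begin{equation}\label{eq:power}
R(x)\sim c\,x^{\alpha\bar\rho},\qquad\hat R(x)\sim\hat c\,x^{\alpha\rho}\qquad(x\to\infty),
\end{equation}
with $c,\hat c>0$. Under \eqref{eq:power} we have $Z_\infty=c\lim\tilde Z_n$, and we recover their theorem. These asymptotics hold in the finite variance case. They also hold for strictly stable steps, since then $a_n=n^{1/\alpha}$ and $q_n\sim n^{-\bar\rho}/\Gamma(\rho)$. In a general domain of attraction they hold only up to slowly varying factors, which Theorems~\ref{th:Z} and~\ref{th:explicit} take into account. The conjecture of \cite{BM20} has the following answer.

\begin{corollary}\label{cor:stable}
Suppose that the spine is attracted to a stable law as above and satisfies \eqref{eq:power}.
\begin{enumerate}
\item[(a)] If $\alpha\bar\rho=1$, then $Z_\infty$ is non-degenerate if and only if \eqref{eq:LlogL} holds.
\item[(b)] If $\alpha\bar\rho<1$, then \eqref{eq:LlogL} fails for every BRW with this spine, although $Z_\infty$ is non-degenerate for some of them.
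\end{enumerate}
\end{corollary}

For $\alpha=2$, part (a) is the theorem of A\"id\'ekon and Chen.

\paragraph{Comments on what is left open.}
The constants in Theorem~\ref{th:general} are implicit: as in \cite{BK97}, they are defined by fixing the value of $\E[e^{-W_n/c_n}]$. In the examples of Theorem~\ref{th:sharp}(a) we allow infinitely many children, as \cite{BM20} does. We do not decide whether such examples exist with almost surely finite offspring.

\subsection*{Illustration of the assumptions}

Condition \eqref{eq:P} holds under Spitzer's condition $\P(S_n\ge0)\to\rho\in(0,1]$. It also holds for every symmetric walk, however heavy or irregular its tails.

Condition (ii) holds, with $\theta=0$, whenever the number $N$ of children has finite mean. For example, take i.i.d.\ Gaussian displacements independent of $N$, normalized so that the spine is centered, with $\E[N]<\infty$ and $\E[N(\log_+N)^2]=\infty$. The derivative martingale and $\sqrt n\,W_n$ both tend to $0$, but Theorem~\ref{th:general} still provides a norming.

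Every step law $\nu$ arises from some BRW. Given a variable $M\ge0$ of mean one, let the children form a Poisson process of intensity $Me^x\nu(dx)$. We show in Lemma~\ref{lem:Poisson} that $I<\infty$ if $M=1$, and that under \eqref{eq:power} the test $I<\infty$ reduces to $\E[M(\log_+M)^\alpha]<\infty$.

\paragraph{Overview of the article.}
Section~\ref{sec:spine} recalls the spinal decomposition and a zero-one law. Section~\ref{sec:rw} proves the random walk estimates that replace the invariance principle. Theorems~\ref{th:Z}, \ref{th:explicit}, \ref{th:general} and~\ref{th:sharp} are proved in Sections~\ref{sec:Z}, \ref{sec:explicit}, \ref{sec:general} and~\ref{sec:sharp}, and Corollary~\ref{cor:stable} in Section~\ref{sec:stable}. The letters $c$ and $C$ denote positive constants whose values may change.

\section{The spinal decomposition and a zero-one law}\label{sec:spine}

Let $(\FF_n)$ be the natural filtration of the BRW, and let $\P^*$ have density $W_n$ with respect to $\P$ on $\FF_n$. By Lyons \cite{Lyo97}, the process under $\P^*$ can be built around a distinguished ray whose positions have the law of $(S_n)$. Particles on the ray reproduce according to the offspring law biased by $W_1$, and all other particles reproduce as under $\P$. We shall often use the many-to-one formula: for $F\ge0$,
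\[
\E_x\Big[\sum_{|u|=n}e^{-X_u}F(X_v,\,v\le u)\Big]=e^{-x}\,\E_x[F(S_0,\dots,S_n)].
\]

Since $\liminf S_n=-\infty$, we have $\limsup W_n=\infty$ under $\P^*$, and so $W_n\to0$ under $\P$. In particular,
\begin{equation}\label{eq:min}
\min_{|u|=n}X_u\to\infty\quad\text{and}\quad\inf_uX_u>-\infty\qquad\text{a.s.}
\end{equation}
Since $\limsup S_n=\infty$, the sequence $e^{tS_n}$ is not a supermartingale for any $t>0$. Hence
\begin{equation}\label{eq:super}
\E\Big[\sum_{|u|=1}e^{-\theta X_u}\Big]>1\qquad\text{for all }\theta<1 .
\end{equation}
Thus $\E[N]>1$, $\P(N\ge2)>0$, and the extinction probability $p_e$ is less than $1$. By convexity,
\begin{equation}\label{eq:gf}
\E[s^N]<s\qquad\text{for }p_e<s<1 .
\end{equation}
Call an event \emph{inherited} if it contains extinction and almost surely implies the same event for the subtree of each child of the root. By \eqref{eq:gf}, an inherited event has probability one or almost surely coincides with extinction.

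If $Y$ is a functional of the BRW, we write $Y^i$ for its value on the subtree of the $i$th child of the root, with positions measured from $X_i$. We attach such a subtree to absent children too, so that the $Y^i$ are i.i.d.\ and independent of $\FF_1$.

\section{Renewal function and the walk staying non-negative}\label{sec:rw}

Let $\mu_j(dy)$ be the probability that $j$ is a strict descending ladder epoch and $-S_j\in dy$, with $\mu_0=\delta_0$. Put $\mu=\sum_j\mu_j$, so that $R(x)=\mu([0,x])$. As for any renewal measure,
\begin{equation}\label{eq:subadd}
\mu([a,a+x])\le R(x)\qquad(a\in\R,\ x\ge0).
\end{equation}
So $R$ is subadditive on $[0,\infty)$ and grows at most linearly, and the same holds for $\hat R$. As $R(x)\to\infty$, we get $R(x+a)\sim R(x)$ for each $a$. Moreover, $R$ is \emph{harmonic}, meaning that $R(x)=\E_x[R(S_1);\tau>1]$ for $x\ge0$; see \cite{Tan89,BD94}.

Splitting the path at the first time it attains its minimum gives, for $F\ge0$ and $x\ge0$,
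\begin{equation}\label{eq:split}
\E_x[F(S_n);\tau>n]=\sum_{j=0}^n\int_{[0,x]}\mu_j(dy)\,\E[F(x-y+S_{n-j});\tau>n-j].
\end{equation}
The first lemma is essentially known. The proof of (a) follows Bertoin and Doney \cite{BD94}.

\begin{lemma}\label{lem:ratio}
\begin{enumerate}
\item[(a)] We have $q_{n+1}/q_n\to1$, and $q_n(x)/q_n\to R(x)$ for every $x\ge0$.
\item[(b)] If $H:[0,\infty)\to[0,\infty)$ is non-decreasing and harmonic, then $H\ge H(0)R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:split} with $F=1$ and the inequality $q_{n-j}\ge q_n$,
\begin{equation}\label{eq:incr}
\liminf_{n\to\infty}\frac{q_n(x)-q_n(a)}{q_n}\ge R(x)-R(a)\qquad(0\le a\le x).
\end{equation}
Taking $a=0$ gives $\liminf q_n(x)/q_n\ge R(x)$. Since $1\ge q_{n+k}/q_n=\E[q_n(S_k)/q_n;\tau>k]$, Fatou's lemma and harmonicity give $q_{n+k}/q_n\to1$. Suppose that $q_n(a)/q_n\ge R(a)+\eps$ along a subsequence. Then \eqref{eq:incr} and the same use of Fatou's lemma give $1\ge1+\eps\P(S_k\ge a,\tau>k)$, which is false for large $k$. This proves (a). For (b), \eqref{eq:split} with $F=H$ gives $H(x)\ge H(0)\sum_{j\le n}\mu_j([0,x])$ for all $n$.
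\end{proof}

The next lemma is the only consequence of \eqref{eq:P} that we use.

\begin{lemma}\label{lem:endpoint}
Under \eqref{eq:P}, for every $x\ge0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1{q_n}\P_x\big(R(S_n)q_n<\delta,\ \tau>n\big)=0 .
\]
\end{lemma}

\begin{proof}
Fix $c\in(0,1)$ with $\P(S_k\ge0)\ge c$ for all $k$. The Spitzer-Baxter identity \cite[XVIII.3]{Fel71} states that, for $0\le s<1$ and $t\ge0$,
\[
\sum_{n\ge0}s^n\,\E[e^{-tS_n};\tau>n]=\exp\Big(\sum_{k\ge1}\frac{s^k}k\E[e^{-tS_k};S_k\ge0]\Big).
\]
Differentiating in $s$, we obtain for Borel sets $J$
\begin{equation}\label{eq:baxter}
n\,\P(S_n\in J,\tau>n)=\sum_{k=1}^n\int_{[0,\infty)}\P(S_k\in dy)\,\P(y+S_{n-k}\in J,\tau>n-k).
\end{equation}
Put $Q_n=q_0+\dots+q_{n-1}$. Taking $J=\R$ gives $nq_n\ge cQ_n$. Hence $Q_{n+1}/Q_n\ge1+c/n\ge(1+1/n)^c$, and
\begin{equation}\label{eq:Q}
Q_m\le(m/n)^c\,nq_n/c\qquad(1\le m\le n).
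\end{equation}

Now let $\delta<c/2$ and $J=\{y\ge0:R(y)q_n<\delta\}$. This set is empty or an interval containing $0$. By \eqref{eq:subadd}, $\mu(a-J)\le\delta/q_n$ for all $a$. Splitting again at the minimum,
\[
\sum_{k=0}^n\P(S_k\in J)\le\sum_{l=0}^n\E[\mu(S_l-J);\tau>l]\le\frac{2\delta Q_n}{q_n}\le m:=\Big\lceil\frac{2\delta n}c\Big\rceil .
\]
The right-hand side of \eqref{eq:baxter} is at most $\sum_{k=1}^n\P(S_k\in J)q_{n-k}$. This is at most $Q_m$, because $(q_l)$ is non-increasing and the coefficients lie in $[0,1]$ with sum at most $m$. By \eqref{eq:Q}, the upper limit in the lemma is therefore at most $\eps(\delta):=c^{-1}(2\delta/c)^c$ when $x=0$.

For general $x$ and $\delta<c/4$, \eqref{eq:split}, Lemma~\ref{lem:ratio}(a) and Fatou's lemma give
\[
\liminf_{n\to\infty}q_n^{-1}\P_x\big(R(S_n)q_n\ge\delta,\ \tau>n\big)\ge R(x)(1-\eps(2\delta)).
\]
Since $q_n(x)/q_n\to R(x)$, the lemma follows.
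\end{proof}

\section{Proof of Theorem~\ref{th:Z}}\label{sec:Z}

We write $\sum'$ for a sum restricted to the particles $u$ with $X_v\ge0$ for all $v\le u$. Following \cite{BK04,BM20}, we introduce the non-negative martingales
\[
D_n=\psum_{|u|=n}h(X_u),\qquad D_n^{(a)}=\sum_{|u|=n}R(X_u+a)e^{-X_u}\ind_{\forall v\le u,\,X_v\ge-a}\qquad(a\ge0),
\]
with limits $D_\infty$ and $D^{(a)}_\infty$. The process $D^{(a)}$ under $\P$ has the law of $e^aD$ under $\P_a$. By \eqref{eq:min} and $R(x+a)\sim R(x)$, we have $Z_n\to D^{(a)}_\infty$ on $\{\inf_uX_u\ge-a\}$. Hence $Z_n$ has a finite limit $Z_\infty$, and $D^{(a)}_\infty$ increases to $Z_\infty$ as $a\to\infty$. By Fatou's lemma,
\begin{equation}\label{eq:Zsuper}
Z_\infty\ge\sum_ie^{-X_i}Z_\infty^i .
\end{equation}
So the event $\{Z_\infty=0\}$ is inherited, which gives the dichotomy.

Theorem 2.1(i) of \cite{BK04}, applied to the martingale $D_n$, states that \eqref{eq:path} implies $\E[D_\infty]=1$; it is quoted in this form in \cite[Theorem 5]{BM20}. Since $I<\infty$ implies \eqref{eq:path}, both conditions are sufficient.

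To prove necessity, we work with the Laplace transform of $D_\infty$. Put
\[
\ell(x)=-\log\E_x[e^{-D_\infty}],\qquad r(x)=\frac{\ell(x)}{h(x)}\quad(x\ge0),\qquad L_k=\psum_{|u|=k}\ell(X_u).
\]
By Jensen's inequality, $0\le r\le1$. We also use the increasing convex function $\psi(t)=t-1+e^{-t}$ on $[0,\infty)$, which satisfies $\chi/e\le\psi\le\chi$.

\begin{lemma}\label{lem:ell}
Suppose that $Z_\infty$ is non-degenerate. Then:
\begin{enumerate}
\item[(a)] for every $x\ge0$, $D_k$ and $L_k$ converge to $D_\infty$ in $L^1(\P_x)$;
\item[(b)] $r(S_k)\to1$ almost surely under $\P^+$;
\item[(c)] $x\mapsto e^x\ell(x)$ is positive and non-decreasing on $[0,\infty)$;
\item[(d)] $\int e^x\,\E_x[\chi(L_1)]\,\hat\mu(dx)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H(a)=\E[D_\infty^{(a)}]$. This function is non-decreasing and not identically zero. Fatou's lemma, applied to $D_n^{(a)}$ and to $D_n^{(b)}-D_n^{(a)}$ for $b>a$, shows that $R-H$ is non-negative and non-decreasing as well.

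The variable $D_\infty$ is the sum of the limits of the contributions of the particles of generation $k$. Indeed, the particles outside a large finite set of labels contribute little in expectation, uniformly in time. Therefore
\[
\E_x[D_\infty|\FF_k]=\psum_{|u|=k}H(X_u)e^{-X_u},
\]
and $H$ is harmonic. Lemma~\ref{lem:ratio}(b), applied to both $H$ and $R-H$, gives $H=H(0)R$. Thus $\E_x[D_\infty|\FF_k]=H(0)D_k$, and letting $k\to\infty$ shows that $H(0)=1$. So $(D_k)$ is uniformly integrable. The same decomposition gives $e^{-L_k}=\E_x[e^{-D_\infty}|\FF_k]$, so that $L_k\to D_\infty$ almost surely. The convergence holds in $L^1$ because $L_k\le D_k$.

(b) We have $\ell(x)=-\log\E_x[e^{-L_1}]\le\E_x[L_1]$. By the many-to-one formula, $r(S_k)$ is a bounded submartingale under $\P^+$. Its mean is $\E[L_k]$, which tends to $1$.

(c) We have $e^x\ell(x)=-e^x\log\E[\exp(-e^{-x}D_\infty^{(x)})]$. The variable $D_\infty^{(x)}$ is non-decreasing in $x$, and $t\mapsto-t^{-1}\log\E[e^{-tY}]$ is non-increasing for any $Y\ge0$. Also $\ell(0)>0$ by (a).

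(d) From $\E_x[e^{-L_1}]=e^{-\ell(x)}$ we get
\[
\E_x[\psi(L_1)]=\E_x[L_1]-\ell(x)+\psi(\ell(x))\le\E_x[L_1]-\ell(x)+h(x)^2 .
\]
Put $x=X_u$, apply $\sum'$ over $|u|<n$ and take expectations. The first two terms telescope to $\E[L_n]-\ell(0)\le1$. Letting $n\to\infty$, the many-to-one formula gives
\[
\int e^x\,\E_x[\psi(L_1)]\,\hat\mu(dx)\le1+\int R(x)^2e^{-x}\hat\mu(dx)<\infty.\qedhere
\]
\end{proof}

Suppose now that $Z_\infty$ is non-degenerate. The function $\chi$ is increasing and $2$-Lipschitz, and $\chi(at)\le a^2\chi(t)$ for $a\ge1$. Separating the children with $r(X_u)\ge1/2$ from the others, we obtain
\[
g(x)\le\frac{4\,\E_x[\chi(L_1)]}{h(x)}+2\,\P_x^+\big(r(S_1)<1/2\big).
\]
Sum this over $x=S_n$, $n\ge0$, under $\P^+$. The first series has finite mean by Lemma~\ref{lem:ell}(d). The second converges almost surely by Lemma~\ref{lem:ell}(b) and L\'evy's conditional Borel-Cantelli lemma. This proves \eqref{eq:path}.

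Assume in addition \eqref{eq:P}. We claim that $\inf r>0$. Given $\tau>n$, the variable $R(S_n)q_n$ has mean one. By Markov's inequality and Lemma~\ref{lem:endpoint}, there is $\delta>0$ such that, for large $n$, it lies in $[\delta,4]$ with conditional probability at least $1/2$. Hence
\[
\P^+\big(\delta\le R(S_n)q_n\le4\big)\ge\delta/2 .
\]
By Lemma~\ref{lem:ell}(b), for every large $n$ there is a point $x_n$ with $\delta\le R(x_n)q_n\le4$ and $r(x_n)\ge1/2$. For large $x$, let $n$ be the largest integer with $R(x)q_n>4$. Then $x>x_n$, and $R(x)q_n\le5$ because $q_{n+1}/q_n\to1$. By Lemma~\ref{lem:ell}(c),
\[
e^x\ell(x)\ge e^{x_n}\ell(x_n)\ge\frac\delta{2q_n}\ge\frac{\delta}{10}R(x).
\]
On bounded sets, $r\ge\ell(0)/R$ is also bounded below, and the claim follows. Thus $Z_1\le CL_1$ under every $\P_x$ with $x\ge0$, and Lemma~\ref{lem:ell}(d) gives $I<\infty$.\qed

\section{Proof of Theorem~\ref{th:explicit}}\label{sec:explicit}

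Fix $x\ge0$ and put
\[
V_n=\frac1{q_n}\psum_{|u|=n}e^{-X_u}.
\]
It suffices to show that $V_n\to D_\infty$ in $\P_x$-probability. Indeed, after translation this gives $W_n/q_n\to Z_\infty$ in $\P$-probability on $\{\inf_uX_u\ge-x\}$, and we conclude by \eqref{eq:min}.

As in \cite{BM19}, we condition on a fixed generation $k$. By Lemma~\ref{lem:ratio}(a), $q_{n-k}(S_k)/q_n\to R(S_k)$, and the integrals over $\{\tau>k\}$ converge too, since $q_n(x)/q_n\to R(x)$. Scheff\'e's lemma and the many-to-one formula give
\begin{equation}\label{eq:cond}
\E_x[V_n|\FF_k]=\psum_{|u|=k}e^{-X_u}\frac{q_{n-k}(X_u)}{q_n}\underset{n\to\infty}{\longrightarrow}D_k\quad\text{in }L^1(\P_x).
\end{equation}
If $Z_\infty=0$, then $D_\infty=0$. By Jensen's inequality, $\limsup_n\E_x[V_n\wedge1]\le\E_x[D_k\wedge1]$, which tends to $0$ as $k\to\infty$. This settles the degenerate case.

Suppose that $Z_\infty$ is non-degenerate. Let $V_n^\delta$ be the part of $V_n$ that comes from the particles with $R(X_u)q_n\ge\delta$. By Lemma~\ref{lem:endpoint},
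\begin{equation}\label{eq:trunc}
\lim_{\delta\to0}\limsup_{n\to\infty}\E_x[V_n-V_n^\delta]=0 .
\end{equation}
For $n\ge k$ and $|u|=k$, let $\zeta_u$ be the contribution of the descendants of $u$ to $\delta V_n^\delta$. Given $\FF_k$, these variables are independent, and $\zeta_u$ is at most the contribution of the same descendants to $D_n$. By Lemma~\ref{lem:ell}(a) and Jensen's inequality, for each $u$ counted in $\sum'$,
\[
\E_x[\psi(\zeta_u)|\FF_k]\le\E_{X_u}[\psi(D_\infty)]=h(X_u)-1+e^{-\ell(X_u)}\le h(X_u)-\ell(X_u)+h(X_u)^2 .
\]
Consequently,
\[
\sum_{|u|=k}\E_x[\chi(\zeta_u)|\FF_k]\le s_k:=e\Big(D_k-L_k+D_k\sup_{|u|=k}h(X_u)\Big).
\]
The bound $s_k$ does not depend on $n$, and it tends to $0$ in probability by Lemma~\ref{lem:ell}(a) and \eqref{eq:min}. Using the variance for $\zeta_u\ind_{\zeta_u\le1}$ and the first moment for $\zeta_u\ind_{\zeta_u>1}$, we get
\begin{equation}\label{eq:conc}
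\E_x\Big[\big|V_n^\delta-\E_x[V_n^\delta|\FF_k]\big|\ \Big|\ \FF_k\Big]\le\frac{\sqrt{s_k}+2s_k}\delta .
\end{equation}
Combine \eqref{eq:cond}, \eqref{eq:trunc} and \eqref{eq:conc}, and let $n\to\infty$, then $k\to\infty$, then $\delta\to0$. This gives $\E_x[|V_n-D_\infty|\wedge1]\to0$.\qed

\section{Proof of Theorem~\ref{th:general}}\label{sec:general}

The general plan comes from \cite{BK97}: we normalize $W_n$ by its Laplace transform and identify the subsequential limits as fixed points of the smoothing transform. The main difficulty is to show, without moment assumptions, that the normalization changes slowly with $n$. This is Lemma~\ref{lem:slow}.

The \emph{profile} of a finite variable $Y\ge0$ which is not almost surely zero is
\[
f_Y(x)=1-\E[\exp(-e^{-x}Y)],\qquad x\in\R .
\]
A profile $f$ is positive and decreases to $0$, while $e^xf(x)$ is non-decreasing. Translates of profiles are profiles. For $f:\R\to[0,1]$, define the monotone operator
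\[
Tf(x)=1-\E_x\Big[\prod_{|u|=1}(1-f(X_u))\Big].
\]
The profiles $f_n=f_{W_n}$ satisfy $Tf_n=f_{n+1}$, and $f_{n+1}\le f_n$ by Jensen's inequality.

\begin{lemma}\label{lem:linear}
For every $\eps>0$ there is $\delta>0$ with the following property. If $f$ is a profile, $Tf\le f$ and $f(x)\le\delta$, then
\[
Tf(x)\ge(1-\eps)f(x)\qquad\text{and}\qquad1\le\frac{e^yf(x+y)}{f(x)}\le e^{\eps(y+1)}\quad\text{for all }y\ge0 .
\]
\end{lemma}

\begin{proof}
Let $F_k$ be profiles with $TF_k\le F_k$ and $F_k(0)\to0$. It suffices to show that $TF_k(0)/F_k(0)$ and $eF_k(1)/F_k(0)$ tend to $1$; the lemma then follows by translation and iteration. The logarithms of the functions $e^yF_k(y)/F_k(0)$ are non-decreasing and $1$-Lipschitz. Passing to a subsequence, we may assume that these functions converge to a non-decreasing function $H$ with $H(0)=1$. Keeping finitely many children in the product and using Fatou's lemma, we get
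\[
H(y)\ge\liminf_{k\to\infty}\frac{e^y\,TF_k(y)}{F_k(0)}\ge e^y\,\E_y\Big[\sum_{|u|=1}e^{-X_u}H(X_u)\Big]=\E_y[H(S_1)].
\]
So $H(S_n)$ is a non-negative supermartingale, and it converges. As $H$ is monotone and the walk oscillates, $H\equiv1$. Both limits follow.
\end{proof}

\begin{lemma}\label{lem:slow}
We have $f_{n+1}/f_n\to1$ uniformly on $\R$.
\end{lemma}

\begin{proof}
As is usual for concave monotone maps, we follow the quantity $\lambda_n=\inf_xf_{n+1}(x)/f_n(x)$. We have $\lambda_n\le1$ and $\lambda_0\ge\E[W_1\wedge1]>0$.

Given a profile $f$, mark each child $u$ independently with probability $f(X_u)$, and let $K$ be the number of marked children. For some $A>0$, there are with positive probability two children with displacements at most $A$. Since $f(x+A)\ge e^{-A}f(x)$, we get $\P_x(K\ge2)\ge cf(x)^2$, where $c$ depends on neither $f$ nor $x$. Hence, for $\lambda\in(0,1]$,
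\[
T(\lambda f)(x)=\E_x[1-(1-\lambda)^K]\ge\lambda\,Tf(x)+c\lambda(1-\lambda)f(x)^2 .
\]
Applying $T$ to the inequality $f_{n+1}\ge\lambda_nf_n$, and using $f_n\ge f_{n+1}$, we obtain
\begin{equation}\label{eq:gain}
\frac{f_{n+2}(x)}{f_{n+1}(x)}\ge\lambda_n+c\lambda_n(1-\lambda_n)f_{n+1}(x).
\end{equation}
So $\lambda_n$ increases to a limit $\lambda\in(0,1]$. Choose $x_n$ with $f_{n+2}(x_n)/f_{n+1}(x_n)\to\lambda$. If $\lambda<1$, then \eqref{eq:gain} forces $f_{n+1}(x_n)\to0$. But then the same ratio tends to $1$ by Lemma~\ref{lem:linear}, a contradiction.
\end{proof}

By a \emph{fixed point} we mean a finite functional $Z\ge0$ of the BRW, not almost surely zero, such that $Z=\sum_ie^{-X_i}Z^i$ almost surely. The event $\{Z=0\}$ is then inherited, so $Z$ is almost surely positive on survival. The next construction is classical; see \cite{BK97,ABM12}.

\begin{lemma}\label{lem:endo}
If $f$ is a profile with $Tf=f$, then $f=f_Z$ for some fixed point $Z$.
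\end{lemma}

\begin{proof}
For each $x$, the product $\prod_{|u|=k}(1-f(x+X_u))$ is a bounded martingale. By Lemma~\ref{lem:linear}, $-\log(1-f(x+y))\sim e^{-x}f(y)$ as $y\to\infty$. In view of \eqref{eq:min}, the limit $Z=\lim_k\sum_{|u|=k}f(X_u)$ exists in $[0,\infty]$, and the martingale converges to $\exp(-e^{-x}Z)$. Taking expectations shows that $Z$ is finite and has profile $f$. By Fatou's lemma, $Z\ge\sum_ie^{-X_i}Z^i$. The two sides have the same law because $Tf=f$, so they are equal.
\end{proof}

\begin{lemma}\label{lem:nogap}
Assume (i). Let $Y\ge0$ be finite, and let $(Y_i)$ be i.i.d.\ copies of $Y$, independent of $(X_i)$. If $Y\ge Y':=\sum_ie^{-X_i}Y_i$ almost surely, then $Y=Y'$ almost surely.
\end{lemma}

\begin{proof}
The event $\{\sum_nW_n<\infty\}$ is inherited, so $\sum_nW_n=\infty$ almost surely on survival. Let $\phi(t)=\E[e^{-tY}]$. After rescaling $Y$, we may assume that $\phi(1)>p_e$. Suppose that $c=\E[e^{-Y'}(1-e^{-(Y-Y')})]$ is positive. By concavity,
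\[
\E\Big[\prod_i\phi(te^{-X_i})\Big]-\phi(t)=\E\big[e^{-tY'}(1-e^{-t(Y-Y')})\big]\ge ct\,\ind_{t\le1}.
\]
So $\Pi_k=\prod_{|u|=k}\phi(e^{-X_u})$ is a bounded submartingale, and $\E[\Pi_{k+1}|\FF_k]-\Pi_k\ge c\,\Pi_kW_k$ as soon as $\min_{|u|=k}X_u\ge0$. Its compensator is finite, so $\sum_k\Pi_kW_k<\infty$. Hence $\lim\Pi_k=0$ on survival, and $\phi(1)\le\E[\lim\Pi_k]\le p_e$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:unique}
Under (i) or (ii), any two fixed points $Z$ and $Z'$ are proportional.
\end{lemma}

\begin{proof}
Alsmeyer, Biggins and Meiners \cite[Theorem 3.1 and Proposition 6.4]{ABM12} prove this statement for every BRW that satisfies $\E[W_1]=1$, \eqref{eq:super} and (ii). In their terminology, our fixed points are the non-null endogenous solutions.

Assume (i), and let $Y=Z\wedge aZ'$ with $a>0$. Then $Y\ge\sum_ie^{-X_i}Y^i$. The inequality is strict if there are two children $i,j$ with $Z^i<a(Z')^i$ and $Z^j>a(Z')^j$. By Lemma~\ref{lem:nogap} and $\P(N\ge2)>0$, one of $\P(Z<aZ')$ and $\P(Z>aZ')$ vanishes. This holds for every $a$, so $Z/Z'$ is almost surely constant on survival.
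\end{proof}

\begin{lemma}\label{lem:diverge}
If $Z_\infty$ is non-degenerate, then (i) holds.
\end{lemma}

\begin{proof}
We first show that $\Gamma_n=\sum_{k\le n}1/R(S_k)$ tends to infinity $\P^+$-almost surely. As in \cite{Tan89}, consider the future minima, that is, the events $E_n=\{S_k\ge S_n\text{ for all }k\ge n\}$. The Green measure $R\hat\mu$ of the conditioned walk is locally finite. So $S_n\to\infty$ under $\P^+$, and infinitely many $E_n$ occur. By subadditivity of $R$,
\[
\P_y^+(E_0)=\lim_{m\to\infty}\frac{\E[R(y+S_m);\tau>m]}{R(y)}=\frac1{R(y)} .
\]
By the Markov property, $\E^+[\sum_n\ind_{E_n}\ind_{\Gamma_n\le A}]\le A$ for every $A>0$. Hence $\P^+(\sup_n\Gamma_n\le A)=0$, as claimed.

Now put $\Gamma(u)=\sum_{v\le u}1/R(X_v)$ and $G=\{\sum_kW_k\le K\}$. Group the terms by the generation $k$ of $v$ and condition on $\FF_k$. This gives
\[
\E\Big[\psum_{|u|=n}h(X_u)\Gamma(u);G\Big]\le\sum_{k\le n}\E[W_k;\,W_0+\dots+W_k\le K]\le K .
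\]
Therefore $\E[D_n;G]\le\P^+(\Gamma_n\le A)+K/A$. Letting $n\to\infty$ and then $A\to\infty$, we get $\E[D_\infty;G]=0$ for every $K$. Since $\E[D_\infty]=1$, (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Fix $p\in(p_e,1)$. Since $\P(W_n=0)\le p_e$, we can define $c_n$ by $\E[e^{-W_n/c_n}]=p$. Every subsequence has a further subsequence along which $W_n/c_n$ converges in law in $[0,\infty]$, say to $Y$. All limits below are taken along it. By Lemma~\ref{lem:slow},
\begin{equation}\label{eq:shift}
W_{n+k}/c_n\to Y\quad\text{in law, for every fixed }k\in\mathbb Z .
\end{equation}
Take a joint subsequential limit in law in the identity $W_{n+1}/c_n=\sum_ie^{-X_i}W_n^i/c_n$. By lower semicontinuity, we obtain a coupling in which
\[
Y\ge\sum_ie^{-X_i}Y_i ,
\]
where the $Y_i$ are i.i.d.\ copies of $Y$, independent of $(X_i)$. So $s=\P(Y<\infty)$ satisfies $p\le s\le\E[s^N]$, and $s=1$ by \eqref{eq:gf}. Thus $Y$ is finite, and it is not almost surely zero since $\E[e^{-Y}]=p$.

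We next check that $Tf_Y=f_Y$. Under (i), this follows from Lemma~\ref{lem:nogap}. Under (ii), we may assume that $\theta\in(0,1)$. Apply Lemma~\ref{lem:linear} to $f_{W_n/c_n}$, with $\eps=1-\theta$, at a point where $f_Y<\delta$. This gives $f_{W_n/c_n}(x)\le Ce^{-\theta x}$ for all $x$ and all large $n$. By dominated convergence, $Tf_{W_n/c_n}\to Tf_Y$, while \eqref{eq:shift} gives $Tf_{W_n/c_n}\to f_Y$.

By Lemma~\ref{lem:endo}, $Y$ has the law of a fixed point $Z$. For fixed $k$, \eqref{eq:shift} gives
\[
\limsup_n\E[e^{-W_n/c_n}|\FF_k]=\limsup_n\prod_{|u|=k}\big(1-f_{W_{n-k}/c_n}(X_u)\big)\le\prod_{|u|=k}(1-f_Z(X_u))=\E[e^{-Z}|\FF_k].
\]
All these conditional expectations are bounded by $1$ and have mean $p$, so they converge in $L^1$. As $k$ is arbitrary, $e^{-W_n/c_n}\to e^{-Z}$ weakly in $L^2$. The $L^2$ norms converge because $W_n/c_n\to Z$ in law. Hence the convergence is strong, and $W_n/c_n\to Z$ in probability along the subsequence.

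By Lemma~\ref{lem:unique}, only one fixed point satisfies $\E[e^{-Z}]=p$. So the whole sequence converges. Finally, if $Z_\infty$ is non-degenerate, then (i) holds by Lemma~\ref{lem:diverge}, and $Z_\infty$ is a fixed point by \eqref{eq:Zsuper} and Lemma~\ref{lem:nogap}. It is therefore proportional to $Z$.
\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

\subsection*{Proof of part (a)}

We realize most of $\nu$ through rare and very large families, which makes $W_n$ decay quickly. The remainder of $\nu$ is realized through clouds of distant children, each present with probability $1/2$. At a suitable time $n_j$, the presence of the $j$th cloud of the root changes $W_{n_j}$ by an amount comparable to $W_{n_j}$ itself. This rules out convergence in probability.

\paragraph{Choice of scales.}
Define $t(y)$ for $y>0$ by
\[
\frac1{t(y)}=\frac1y+\E\Big[\frac{S_1^-}y\wedge1\Big].
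\]
The function $t$ is continuous and increases strictly to infinity, and $t(y)\le y$. We claim that
\begin{equation}\label{eq:heavy}
\liminf_{y\to\infty}\frac{-\log\nu((y,\infty))}{t(y)}=0 .
\end{equation}
Otherwise $t(S_1)\ind_{S_1>0}$ has an exponential moment. If $\E[S_1^-]<\infty$, then $t(y)\ge cy$, and this contradicts the hypothesis. If $\E[S_1^-]=\infty$, we get
\[
\int_{(0,\infty)}\frac{y}{\E[S_1^-\wedge y]}\,\nu(dy)<\infty .
\]
By Erickson's test \cite{Eri73}, this implies $S_n\to-\infty$, which is again a contradiction.

Choose $y_0=z_0\ge1$ with $\gamma_0:=\nu((y_0,\infty))\le1/2$. For $j\ge1$, choose inductively $y_j>z_{j-1}$ such that the numbers
\[
\gamma_j=\nu((y_j,\infty)),\qquad w_j=\gamma_j^2,\qquad n_j=\big\lceil2\gamma_{j-1}^{-1}\log(1/w_j)\big\rceil
\]
satisfy
\begin{equation}\label{eq:scales}
\gamma_j\le\gamma_{j-1}/2,\qquad n_j\gamma_j\le1/j,\qquad n_jz_{j-1}\le t(y_j)/j .
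\end{equation}
This is possible by \eqref{eq:heavy}. Then choose $z_j$ with $\nu((y_j,z_j])\ge w_j$, and a measure $\nu_j\le\nu$ of mass $w_j$ carried by $(y_j,z_j]$. The sequence $(n_j)$ increases to infinity, and $\log(1/w_j)\le n_j\le y_j/j$.

\paragraph{The offspring law.}
Let $\nu_*=\nu-\sum_{j\ge1}\nu_j$. Put $b(x)=0$ for $x\le y_0$ and $b(x)=y_j/4$ for $y_{j-1}<x\le y_j$, and let $m(x)=\lceil e^{x+b(x)}\rceil$. The children of a particle at the origin consist of the following independent groups.
\begin{itemize}
\item A \emph{burst}. With probability $e^x\nu_*(dx)/m(x)$, there are $m(x)$ children at $x$. These probabilities add up to at most $1$, and with the remaining probability the burst is empty.
\item A \emph{cloud} for each $j\ge1$. This is a Poisson process of intensity $2e^x\nu_j(dx)$, which is kept or erased according to a fair coin $\beta_j$.
\end{itemize}
The total intensity is $e^x\nu(dx)$, so the spine has step law $\nu$. The weight $m(x)e^{-x}$ of a burst at $x$ lies between $e^{b(x)}$ and $e^{b(x)}+e^{-x}$.

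\begin{lemma}\label{lem:upper}
The sequence $(W_{n_j}/w_j)_j$ is tight.
\end{lemma}

\begin{proof}
Fix $K>1$. The event $\{\sup_nW_n\le K\}$ has probability at least $1-1/K$. On this event, a particle at $s$ can have a burst with displacement $x$ only if $b(x)\le s+\log K$. Label each step of the spine by $*$ or by an integer, according to the decomposition $\nu=\nu_*+\sum_j\nu_j$. Let $B_n$ be the event that $b(S_{k+1}-S_k)\le S_k+\log K$ for every $k<n$ such that step $k+1$ has label $*$. The many-to-one formula, with labels, gives
\[
\E[W_n;\,\sup\nolimits_kW_k\le K]\le p_n:=\P(B_n).
\]
So it is enough to prove that $p_{n_j}=O(w_j)$ for each $K$.

For $j\ge2$, call a step \emph{$j$-long} if it has a label $i\ge j$, or if it has label $*$ and exceeds $y_{j-1}$. A step is $j$-long with probability $\gamma_{j-1}-w_{j-1}\ge\gamma_{j-1}/2$, and all other steps are at most $z_{j-1}$. Let $p_{n,j}$ be the probability that $B_n$ holds and none of the first $n$ steps is $j$-long. Put $G_j=\sum_{n<n_j}p_{n,j}\ge1$.

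Up to time $n_j$, and before its first $j$-long step, the walk does not exceed $n_jz_{j-1}\le y_j/j$. A $j$-long step with label $*$ has $b\ge y_j/4$. So for large $j$ and $n\le n_j$, on $B_n$, if there is a $j$-long step by time $n$, then the first one has a label $i\ge j$. Since $\sum_{i\ge j}w_i\le2w_j$, we obtain
\[
p_n\le p_{n,j}+2w_jG_j\qquad(n\le n_j).
\]
Also $p_{n_j,j}\le(1-\gamma_{j-1}/2)^{n_j}\le w_j$, so that $p_{n_j}\le3w_jG_j$. Finally, by \eqref{eq:scales},
\[
G_{j+1}\le\sum_{n<n_j}p_n+p_{n_j}\sum_{l\ge0}(1-\gamma_j/2)^l\le G_j\Big(1+2n_jw_j+\frac{6w_j}{\gamma_j}\Big)\le G_j(1+8\gamma_j).
\]
As $\sum_j\gamma_j<\infty$, the sequence $(G_j)$ is bounded.
\end{proof}

Attach descendants to the points of the root's $j$th Poisson process, whether or not it is kept. Let $C_j$ be the amount that they contribute to $W_{n_j}$ if it is kept.

\begin{lemma}\label{lem:lower}
We have $\limsup_j\E[e^{-C_j/w_j}]\le e^{-1}$.
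\end{lemma}

\begin{proof}
Put $n=n_j-1$. By the exponential formula and the bound $1-e^{-s}\ge s/2$ on $[0,1]$,
\[
-\log\E[e^{-C_j/w_j}]=2\int e^x\,\E\big[1-\exp(-e^{-x}W_n/w_j)\big]\,\nu_j(dx)\ge\P^*(W_n\le w_je^{y_j}).
\]
We show that the last probability tends to $1$.

Write $W_1=W^b+W^c$ for the independent contributions of the burst and of the clouds. The weight of the $i$th cloud has $L^2$ norm $O(\gamma_i)$, so $\E[(W^c)^2]<\infty$. Let $a=2e^{y_j/4}$. A burst at $x\in[-y_j/4,y_j]$ has weight at most $a$, and $\nu((-\infty,-y_j/4))\le4/t(y_j)$. Therefore
\[
\P^*(W_1>2a)\le\E\big[(W^b+W^c)(\ind_{W^b>a}+\ind_{W^c>a})\big]\le\gamma_j+\frac4{t(y_j)}+\frac{2+\E[(W^c)^2]}a=o(1/n_j).
\]
Moreover, Markov's inequality, applied to the sum of the negative parts of the steps truncated at $y_j$, gives
\[
\P\big(\min\nolimits_{k\le n}S_k<-y_j/4\big)\le4n/t(y_j)\le4/j .
\]

Under $\P^*$, condition on the distinguished ray and on the children of its particles. The conditional mean of $W_n$ is at most $\sum_{k<n}e^{-S_k}\omega_k$. Here $S_k$ is the position of the $k$th particle of the ray, and $\omega_k$ is the relative weight of its children, which has the law of $W_1$ under $\P^*$. By the two estimates above, this sum is at most $4n_je^{y_j/2}$ with probability tending to $1$. Since $4n_je^{y_j/2}=o(w_je^{y_j})$, the conditional Markov inequality completes the proof.
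\end{proof}

Suppose now that $W_n/c_n\to Z$ in probability, where $Z$ is finite and not almost surely zero. Lemma~\ref{lem:upper} forces $c_{n_j}=O(w_j)$. Let $\sigma_j$ be the measure-preserving map that flips the coin $\beta_j$ of the root. The variable $Z$ can be approximated in probability by variables that involve only finitely many of these coins, so $Z\circ\sigma_j\to Z$ in probability. Hence
\[
\frac{C_j}{c_{n_j}}=\frac{|W_{n_j}\circ\sigma_j-W_{n_j}|}{c_{n_j}}\longrightarrow0\quad\text{in probability.}
\]
Thus $C_j/w_j\to0$ in probability, which contradicts Lemma~\ref{lem:lower}.\qed

\subsection*{Proof of part (b)}

\begin{lemma}\label{lem:Poisson}
Let $M\ge0$ have mean one. Given $M$, let the children form a Poisson process of intensity $Me^x\nu(dx)$. Then $I<\infty$ if and only if
\[
\int e^x\,\E[\chi(Mh(x))]\,\hat\mu(dx)<\infty .
\]
This holds if $M=1$. Under \eqref{eq:power}, it is equivalent to $\E[M(\log_+M)^\alpha]<\infty$.
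\end{lemma}

\begin{proof}
Jensen's inequality for $\psi$ gives the lower bound, and the Mecke formula gives the upper bound, in
\[
e^{-1}\chi(Mh(x))\le\E_x[\chi(Z_1)|M]\le\chi(Mh(x))+Me^{-x}\,\E_x[R(S_1)h(S_1)].
\]
By the definition of $\hat\mu$, we have $\int\E_x[R(S_1)h(S_1)]\hat\mu(dx)\le\int Rh\,d\hat\mu<\infty$. This proves the criterion. The integral $\int MR(x)(1\wedge Mh(x))\hat\mu(dx)$ is bounded for bounded $M$. Under \eqref{eq:power} it is of order $M(\log M)^\alpha$ for large $M$, as one sees by splitting it at $x=2\log M$.
\end{proof}

Consider the BRW of Lemma~\ref{lem:Poisson} with $M=1$. It makes sense for any step law $\nu$, oscillating or not. If $\nu([0,\infty))>0$, put $d_n(\nu)=\E[(W_n/q_n)\wedge1]$. For fixed $n$, the map $d_n$ is continuous in total variation. To see this, couple the BRWs for $\nu$ and $\nu'$ through the common intensity $e^x(\nu\wedge\nu')(dx)$. The common particles contribute $(\nu\wedge\nu')(\R)^n$ to the mean of each additive martingale.

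Suppose that $\nu$ has finite support and $\int x\,\nu(dx)<0<\int xe^x\nu(dx)$. Then $\eta=\min_s\int e^{sx}\nu(dx)$ is less than $1$ and is attained at some $s\in(0,1)$. By subadditivity and the many-to-one formula, $\E[W_n^{1-s}]\le\eta^n$, so $W_n/\eta^{n/(1-s)}$ is tight. On the other hand, \eqref{eq:baxter} holds for every walk, and with Cram\'er's theorem it gives $q_n\ge\P(S_n\ge0)/n=\eta^{n+o(n)}$. Hence $d_n(\nu)\to0$.

Let $\nu^{(1)}=\frac12\delta_{-1}+\frac14\delta_0+\frac14\delta_1$. We obtain $\nu^{(j+1)}$ from $\nu^{(j)}$ by moving a mass $\eps_j\in(0,2^{-j-2}]$ from $0$ to the point $2^{-j-2}/\eps_j$. Then $\nu^{(j)}$ has mean $-2^{-j-1}$ and satisfies the conditions of the previous paragraph. So we can choose $k_j>k_{j-1}$ with $d_{k_j}(\nu^{(j)})<1/j$. We then choose $\eps_j$ so small that $d_{k_i}(\nu^{(j+1)})<1/i$ for all $i\le j$. The laws $\nu^{(j)}$ converge in total variation to a centered law $\nu\ne\delta_0$, and $d_{k_j}(\nu)\le1/j$ for all $j$. For this law, $Z_\infty$ is non-degenerate by Lemma~\ref{lem:Poisson} and Theorem~\ref{th:Z}.\qed

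\section{Proof of Corollary~\ref{cor:stable}}\label{sec:stable}

Put $a=\alpha\bar\rho$ and $b=\alpha\rho$, so that $a+b=\alpha$. We first show that, under \eqref{eq:power},
\begin{equation}\label{eq:left}
\E[(S_1^-)^\alpha]<\infty\quad\text{if and only if}\quad a=1 .
\end{equation}
The first descending ladder height $H=-S_\tau$ satisfies
\[
\E[H^a]=\E\Big[\int\big((S_1^--x)^+\big)^a\,\hat\mu(dx)\Big].
\]
For $S_1^-=y$, the inner integral lies between $(y/2)^a\hat R(y/2)$ and $y^a\hat R(y)$. So $\E[H^a]<\infty$ if and only if $\E[(S_1^-)^\alpha]<\infty$. Next, the renewal bound $x\le R(x)\E[H\wedge x]\le2x$ (see \cite[Lemma 1]{Eri73}) shows that $\E[H\wedge x]$ is of order $x^{1-a}$. If $a=1$, this gives $\E[H]<\infty$. If $a<1$, it gives $\E[H^a]=\infty$, since otherwise $x^{a-1}\E[H\wedge x]\to0$ by dominated convergence. This proves \eqref{eq:left}.

Every child $u$ satisfies $\log_+W_1\ge X_u^-$. Hence $\E[W_1(\log_+W_1)^\alpha]\ge\E[(S_1^-)^\alpha]$, and \eqref{eq:LlogL} fails whenever $a<1$. On the other hand, $Z_\infty$ is non-degenerate for the BRW of Lemma~\ref{lem:Poisson} with $M=1$. This proves (b).

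Now let $a=1$. By Theorem~\ref{th:Z}, we must show that \eqref{eq:LlogL} is equivalent to $I<\infty$. We have $I=\E[J]$, where
\[
J=\int Y(x)\big(1\wedge e^{-x}Y(x)\big)\hat\mu(dx),\qquad Y(x)=\sum_{|u|=1}R(x+X_u)e^{-X_u}.
\]
By \eqref{eq:power}, $c\tilde Z_1\le Y(x)\le C((1+x)W_1+\tilde Z_1)$ for $x\ge0$.

Let $\Lambda=\log(e+W_1+\tilde Z_1)$. Splitting the integral at $x=2\Lambda$ gives
\[
J\le C\big(W_1\Lambda^\alpha+\tilde Z_1\Lambda^b\big)\le C\big(1+W_1(\log_+W_1)^\alpha+\tilde Z_1(\log_+\tilde Z_1)^b\big).
\]
For the last inequality, distinguish whether $\tilde Z_1\le W_1^2$ in the first term and whether $W_1\le\tilde Z_1$ in the second, as in \cite[Lemma 6]{BM20}. So \eqref{eq:LlogL} implies $I<\infty$.

Conversely, suppose that $I<\infty$. When $c\tilde Z_1\ge1$, integrating over $x\le\log(c\tilde Z_1)$ gives $J\ge c\tilde Z_1\hat R(\log(c\tilde Z_1))$. Hence $\E[\tilde Z_1(\log_+\tilde Z_1)^b]<\infty$. It remains to treat $W_1$. Suppose that $l=\log(W_1/2)$ exceeds a large constant. If the children with $X_u<-l/4$ carry at least half of $W_1$, then
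\[
W_1l^\alpha\le2\cdot4^\alpha\sum_{|u|=1}(X_u^-)^\alpha e^{-X_u},
\]
and the right-hand side is integrable by \eqref{eq:left}. Otherwise, $Y(x)\ge R(l/4)W_1/2\ge e^x$ for $x\in(l/2,l]$, so that
\[
J\ge\tfrac12W_1R(l/4)\big(\hat R(l)-\hat R(l/2)\big)\ge c\,W_1l^\alpha .
\]
Therefore $\E[W_1(\log_+W_1)^\alpha]<\infty$, which proves (a).\qed

\end{document}
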